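# Absence of thermalization in a quantum Fermi–Pasta–Ulam chain at energies growing with its length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy needed to thermalize a periodic quantum Fermi–Pasta–Ulam chain of $N$ atoms. Resonance counting predicts that this threshold saturates at large $N$. We prove that for quartic anharmonicity it grows with $N$. Below the energy $N^{1/3}$, thermal fluctuations of an explicit moment of the phonon distribution do not relax within any time polynomial in $N$. Below $N^{1/7}$ they never relax. With a cubic constant $A$, the first bound becomes $\min(N^{1/3},1/|A|)$. The results hold for the untruncated Hamiltonian and its exact Gibbs state, provided the anharmonicity decreases as some power of $N$, however small.

## 0. Introduction

A molecule can serve as its own heat bath only if it holds enough vibrational energy. The existence of such a threshold was observed by Stewart and McDonald [1] and interpreted by Logan and Wolynes as a localization transition [2]. The Fermi–Pasta–Ulam (FPU) chain is the simplest model in which to ask how the threshold depends on size.

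For cubic and quartic force constants $A$ and $B$, Burin, Maksymov, Schmidt and Polishchuk [3] estimated it as
$$E_c\sim\begin{cases}1/(NB_*),&N<B_*^{-1/2},\\ B_*^{-1/2},&N>B_*^{-1/2},\end{cases}\qquad B_*=B-\tfrac49A^2.\tag{1}$$
Above $E_c$ they expect eigenstate thermalization and golden rule relaxation. The saturation in the second line is their prediction for the quantum regime. It rests on resonance counting and on diagonalizing a model with a fixed phonon number.

Later work has treated the quantum three-atom chain [4] and the onset of chaos near general integrable systems [5]. We know of no improvement of Eq. (1), and of no rigorous bound on the quantum threshold. Golden rule rates are known for the infinite quantum chain [6]. For the classical chain, adiabatic invariants have been constructed in the Gibbs measure for times of order the inverse temperature [7,8].

Here we show that a finite quantum chain has an additional, almost exact conservation law. For the quartic chain it prevents thermalization far above the energy (1).

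Several ideas are borrowed. Averaging over the linear wave equation, which yields two Korteweg–de Vries (KdV) Hamiltonians, is used for classical long waves in [9]. Long-lived charges with integer spectrum are the subject of prethermalization theory [10]. That theory needs a bounded local perturbation smaller than the spacing of the charge, whereas here the perturbation is unbounded and the spacing is $2\pi/N$. We bridge this gap with a version of similarity renormalization [11].

Section 1 defines the model. Section 2 explains the mechanism and states the theorem, which is proved in Section 3 and discussed in Section 4. Section 5 supplies a moment estimate, and Section 6 concludes.

## 1. Model

With $\hbar$, $k_B$, the mass and the harmonic constant equal to one,
$$H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+V(r_j)\Big],\qquad V(r)=\frac{r^2}{2}+\frac{Ar^3}{6}+\frac{Br^4}{24},\qquad r_j=u_{j+1}-u_j.$$
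The chain is periodic and the center of mass is removed. We fix an arbitrarily small $\gamma\in(0,1/10)$ and assume
$$0<B\le N^{-\gamma},\qquad A^2\le \tfrac32B.\tag{2}$$
Then $V''\ge1/4$. This covers the $\beta$ chain ($A=0$) and the quartic truncations of the Toda and Morse potentials.

Put $\phi(j)=-p_j$ and $\phi(j+\frac12)=r_j$, and write
$$\phi(x)=(2N)^{-1/2}\sum_\kappa\phi_\kappa e^{i\kappa x},\qquad \kappa\in\tfrac{2\pi}{N}\mathbb Z \bmod 4\pi .$$
Then $\phi_0=\phi_{2\pi}=0$, $\phi_\kappa^\dagger=\phi_{-\kappa}$, and
$$[\phi_\kappa,\phi_{\kappa'}]=\omega(\kappa)\,\delta_{\kappa+\kappa',0},\qquad\omega(\kappa)=2\sin(\kappa/2).$$
For $0<\kappa<2\pi$ the operator $\phi_\kappa$ annihilates a phonon, and $\phi_\kappa^\dagger\phi_\kappa=\omega n_\kappa$. Long waves move right for $\kappa$ near $0$ and left for $\kappa$ near $2\pi$.

Let $\ell(\kappa)$ be the odd function equal to $\min(\kappa,2\pi-\kappa)$ on $[0,2\pi]$, and set
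$$H_0=\sum_{0<\kappa<2\pi}\omega\, n_\kappa,\qquad L=\sum_{0<\kappa<2\pi}\ell\, n_\kappa .$$
The eigenvalues of $L$ are integer multiples of $2\pi/N$. We call its eigenspaces *multiplets*. For long waves, $\ell-\omega=\omega^3/24+O(\omega^5)$.

We denote by $\rho$ the Gibbs state of $H$ at temperature $T$, by $E_0$ the ground state energy, and by $Q\in(-\pi,\pi]$ the total quasi-momentum. The harmonic thermal energy is $E=\pi NT^2/6$.

## 2. Thermalization threshold

The first two subsections are motivation and are not used in the proof.

### 2.1. $\beta$ FPU problem

A long phonon $k$ relaxes by absorbing a counter-propagating phonon $q$ and splitting into $k_1$ and $k_2$ [6]. Energy and momentum conservation give $2q\approx kk_1k_2/8\le k^3/32$. On a ring $q\ge2\pi/N$, so the process requires $k^3\gtrsim128\pi/N$. Thermal phonons cannot use it if $NT^3\ll1$, that is, if $E\ll N^{1/3}$.

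The reason is that a change of $L$ costs at least $2\pi/N$, while the dispersion supplies only about $T^3$ per phonon. If $L$ is conserved, so is $H-L$, which is essentially the third moment of the phonon distribution.

### 2.2. $\alpha$ FPU problem

The cubic term shifts the energy of a thermal phonon by about $|A|T^2$. Comparison with $2\pi/N$ gives the further condition $|A|E\ll1$. The conserved quantity then includes the cubic interaction of phonons moving in the same direction.

### 2.3. General result

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Put $\chi_\lambda(\kappa)=\chi(\omega(\kappa)/\lambda)$ and $\Lambda_0=T\ln^2N$. Let $r_j^{+}$ and $r_j^-$ be the parts of $r_j$ with $\kappa$ near $0$ and near $2\pi$, each filtered by $\chi_{\Lambda_0}$. Our observable is built from the bare phonons:
$$G=\frac1{24}\sum_{0<\kappa<2\pi}\chi_{\Lambda_0}\Big(\frac{4\pi^2}{5}T^2\omega-\omega^3\Big)n_\kappa+\frac A6\sum_j:\!(r_j^+)^3+(r_j^-)^3\!:.\tag{3}$$
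Colons denote normal ordering. The term linear in $\omega$ makes $G$ uncorrelated with the energy. Define
$$\Sigma^2=NT^5\Big(\frac{\pi^5T^2}{1050}+\frac{\pi^2A^2}{180}\Big),\qquad\Sigma_H^2=\frac{\pi NT^3}{3},\qquad b=\frac{\pi^2T^2}{30}.$$
Write $\|X\|_T^2=\operatorname{tr}\rho X^\dagger X$ and $X(t)=e^{iHt}Xe^{-iHt}$.

**Theorem.** *Fix $R>0$. Let $N\to\infty$ with $A,B,T$ satisfying (2) and*
$$NT\ge N^{\gamma},\qquad NT^3+|A|NT^2\le N^{-\gamma}.\tag{4}$$
*There are numbers $g$, $h=E_0+(1+o(1))E$ and $v=1+o(1)$ such that, with $\Phi=(G-g)/\Sigma$, the following hold for all fixed real $\theta,\theta_1,\theta_2$.*

*(a) $\Phi$ is asymptotically Gaussian and independent of energy and quasi-momentum:*
$$\operatorname{tr}\rho\,e^{i\theta\Phi}e^{i\theta_1(H-h)/\Sigma_H}e^{i\theta_2Q/\Sigma_H}\to e^{-(\theta^2+\theta_1^2+\theta_2^2)/2}.$$

*(b) $\Phi$ does not relax:*
$$\sup_{|t|\le N^R}\big\|e^{i\theta\Phi(t)}-e^{i\theta\Phi}\big\|_T\to0 .$$

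*(c) If $N\Sigma\to0$, then (b) holds with the supremum over all real $t$.*

*(d) If $N\Sigma$ stays bounded, then*
$$\big|\operatorname{tr}\rho\,e^{iHN/v}\big|=\exp\big[-\tfrac12N^2(\Sigma^2+b^2\Sigma_H^2)\big]+o(1).$$

By (a), thermalization would drive the squared norm in (b) to $2(1-e^{-\theta^2})$. In terms of energy, up to arbitrarily small powers of $N$, the thermalization threshold therefore obeys
$$E_{\rm th}\ \ge\ \begin{cases}\min\big(N^{1/3},\,|A|^{-1}\big)&\text{for all polynomial times},\\[2pt] \min\big(N^{1/7},\,N^{-1/5}|A|^{-4/5}\big)&\text{for infinite time}.\end{cases}\tag{5}$$
Equation (5) is our main result.

## 3. Proof of the theorem

We transform $H$ into an operator that commutes with $L$ on thermal states. We then show that the same transformation makes $\rho$ nearly Gaussian.

We may take $R\ge4$. Constants in $\lesssim$ may depend on $\gamma$, $R$ and the degrees of the polynomials involved, but not on $N,A,B,T$. A state $\varrho$ is represented by the vector $\varrho^{1/2}$ with the Hilbert–Schmidt norm $\|\cdot\|$, and operators act on it from the left. We use
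$$\zeta=N^{-\gamma/3},\qquad\delta=N^{-\gamma/100},\qquad w=T^4+|A|T^3 .$$
Thus $Nw/T\le N^{-\gamma}$ and $\Sigma^2\asymp Nw^2/T$.

### 3.1. Sizes of operators

For $\lambda\ge T$ let $\phi_\lambda(x)$ be $\phi(x)$ filtered by $\chi_\lambda$. A *unit field* is a convex combination of the operators $\pm\phi_\lambda(x)/\lambda$. A state is *tame* if every moment of every unit field is bounded uniformly in $N$. Commutators of unit fields are bounded, so by polarization all products of unit fields have bounded norm on a tame state.

**Lemma 1.** *The Gibbs states of $H$ at temperatures at most $T$, including the ground state, are tame.*

The proof is in Section 5. We call an operator *negligible* if its norm on tame states is $\lesssim N^{-R-10}$.

Let $\tau_j$ be translation by $j$ sites. The *size* $s(X)$ of a translation invariant polynomial is the infimum of $\sum_\alpha|c_\alpha|$ over representations
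$$X=\sum_{j=1}^N\tau_j\Big(\sum_\alpha c_\alpha\,\xi_{\alpha,1}\cdots\xi_{\alpha,n_\alpha}\Big)$$
by unit fields, with bounded degree. On tame states, $\|X\varrho^{1/2}\|\lesssim Ns(X)$.

The reference state is $\sigma\propto e^{-vL/T}$, where $v=1+o(1)$ is fixed in Section 3.3. It is Gaussian and tame, with $\langle\phi_\kappa\phi_{-\kappa}\rangle_\sigma=\omega/(1-e^{-v\ell/T})$.

For $\lambda\le\lambda'$, the product of this function with $\chi_\lambda\chi_{\lambda'}$ is $\lesssim\lambda$, has derivative $\lesssim1$, and has support of length $\lesssim\lambda$. By Cauchy–Schwarz with the weight $1+\lambda^2x^2$, its Fourier coefficients have $\ell^1$ norm $\lesssim\lambda$. The omitted zero modes contribute $O(T)$. Hence
$$\sum_j\big|\langle\phi_\lambda(x+j)\,\phi_{\lambda'}(y)\rangle_\sigma\big|\lesssim\min(\lambda,\lambda').\tag{6}$$
The same bound follows for commutators.

A joint cumulant in $\sigma$ is a sum of connected Wick graphs. Sum the translations along a spanning tree using (6), and bound the other lines by constants. This gives
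$$\big|\langle X_1;\dots;X_m\rangle_\sigma\big|\lesssim NT^{1-m}\,s(X_1)\cdots s(X_m).\tag{7}$$

A *term* with $n$ legs is an operator
$$X=N^{1-n/2}\sum_{\kappa_1+\dots+\kappa_n\in2\pi\mathbb Z}K(\kappa):\!\phi_{\kappa_1}\cdots\phi_{\kappa_n}\!:,$$
where the symmetric kernel $K$ is defined for all real momenta obeying the constraint. Terms with one leg vanish. The commutator $[H_0,X]$ has kernel $-\Omega K$, where $\Omega=\sum_a\omega(\kappa_a)$.

We say that the legs are at most $\lambda$ if $K$ is supported where all $|\omega(\kappa_a)|\le\lambda$. We say that $X$ is $O(c)$ *at resolution* $\mu$ if $|\partial^\alpha K|\le C_\alpha c\,\mu^{-|\alpha|}$ for all $\alpha$.

Let $|K|$ be the $\ell^1$ norm of the Fourier coefficients of $K$. Each Fourier component gives a translation sum of a product of the fields $\phi_\lambda$. With integration by parts, this yields for $\mu\le\lambda$
$$s(X)\lesssim|K|\lambda^n,\qquad |K|\lesssim c\,(\lambda/\mu)^{n-1}.\tag{8}$$

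By Wick's theorem, the part of $[X,Y]$ with $k$ contractions has, up to a constant and symmetrization, the kernel
$$N^{1-k}\sum_{q_1,\dots,q_k}K_X(\kappa',q)K_Y(\kappa'',-q)\Big[\prod_a\omega_+(q_a)-\prod_a\omega_+(-q_a)\Big].\tag{9}$$
Here $\omega_+=\max(\omega,0)$, and the sum obeys the momentum constraint of $X$.

Since $\omega_+(q)-\omega_+(-q)=\omega(q)$, the bracket telescopes into $k$ products, each containing one smooth factor $\omega(q_a)$. We solve the constraint for that $q_a$ and keep the other $q$'s on the lattice. This defines the kernel for all real external momenta, and the nonsmooth factors do not depend on them. If the legs of $X$ are at most $\lambda$, each remaining sum, with its factor $1/N$, is $\lesssim\lambda^2$. Therefore:

**Contraction rule.** The kernel (9) is bounded by $\lambda^{2k-1}$ times the product of the bounds on $K_X$ and $K_Y$. This holds both at any resolution $\mu\le\lambda$ and in the norm $|\cdot|$. The values of $\Omega$ add.

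### 3.2. Unitary transformations

Two-leg terms are either *diagonal* ($\kappa_1+\kappa_2=0$) or *pair terms* ($\kappa_1+\kappa_2=2\pi$). For a pair term, $\Omega=2\omega(\kappa_1)$.

**Lemma 2.** *Let $S$ be anti-Hermitian with legs at most $\lambda$, where $\lambda\ge T$. Suppose either that $S$ is a sum of terms with $|K_S|\lambda^{n-1}\lesssim\zeta$, or that it is a pair term with kernel $K/\Omega$ and $|K|\lesssim\zeta$. Then there is a translation invariant unitary $U_S$, acting only on modes with $\omega\le2\lambda$, such that $U_S$ and $U_S^\dagger$ preserve tameness. For a polynomial $X$, put $X_0=X$ and $X_{k+1}=[X_k,S]$. Then $s(X_k)\lesssim\zeta^ks(X)$ and, on tame states,*
$$\Big\|\Big(U_S^\dagger XU_S-\sum_{k<m}\frac{X_k}{k!}\Big)\varrho^{1/2}\Big\|\lesssim N\zeta^ms(X).$$

*Proof.* In the first case, polarization gives
$$S=i\sum_{j,\alpha}c_\alpha(\tau_j\xi_\alpha)^{n_\alpha},\qquad\sum_\alpha|c_\alpha|\lesssim\zeta\lambda,$$
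with real $c_\alpha$ and unit fields $\xi_\alpha$ of scale $\lambda$. By (6), $\sum_j|[\tau_j\xi_\alpha,\xi]|\lesssim1/\lambda$ for every unit field $\xi$. This proves the bound on $s(X_k)$.

Replace each power $x^{n}$ by $F(x)=x^n\chi(x/M)$. Here $M=N^\epsilon$, with $\epsilon>0$ so small that $\zeta M^n\le1$ for all $n$ that occur. The resulting operator $S'$ is bounded, and we set $U_S=e^{S'}$. For linear fields,
$$[\xi^m,F(\xi')]=\sum_{k\ge1}\binom mk[\xi,\xi']^kF^{(k)}(\xi')\,\xi^{m-k}.$$
Thus $\psi_t=e^{\pm tS'}\varrho^{1/2}$ satisfies $\frac{d}{dt}\|\xi^m\psi_t\|\lesssim\sum_{k<m}\|\xi^k\psi_t\|$. Induction on $m$ gives tameness for $0\le t\le1$.

The difference $x^n-F(x)$ and its derivatives vanish for $|x|\le M$. On a tame state, $[X,S-S']$ is therefore smaller than $s(X)$ times any power of $1/N$, by Chebyshev's inequality with high moments. Taylor's formula for $e^{-tS'}Xe^{tS'}$ gives the expansion.

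In the pair case take $U_S=e^S$. The commutator $[S,\phi_\kappa]$ is $\phi_{\kappa+2\pi}$ times a multiplier of norm $\lesssim|K|$, because the factor $\omega$ cancels $1/\Omega$. The flow is linear and its multipliers have bounded norm $|\cdot|$. It maps unit fields to bounded multiples of unit fields, and all the claims follow. ∎

### 3.3. Elimination of fast processes

Put $\lambda_i=\delta^i$ for $i\ge0$ and $\lambda_i=2$ for $i<0$. Define $J$ by $\lambda_{J+1}\ge T>\lambda_{J+2}$. It is bounded independently of $N$. Put $\eta=N^{-\gamma/2}\delta^{-2}$.

Normal ordering gives $H=\text{const}+H_0+W_0$. Assign degree one to the cubic term of $W_0$, and degree two to its quartic and quadratic terms. Degrees add under commutators. We keep degrees up to a fixed $d_0>3(R+11)/\gamma$.

Call a term *dark at level* $\mu$ if, everywhere on its support, some leg creates and some leg annihilates a phonon of frequency at least $\mu$. Such a term will be very small on $\sigma$ when $\mu\gg T$.

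Step $i$, for $0\le i\le J$, acts on $H_0+W_i$, where $W_i$ has two properties.

1. A term of degree $d$ has $n\le d+2$ legs and is $O(\delta^2\eta^d)$ at resolution $\lambda_i$. If $n$ is odd, it is also $O(|A|\eta^{d-1})$.
2. Its legs are at most $2\lambda_{i-2}$, and $|\Omega|\lesssim\lambda_i$ on its support.

Both hold for $W_0$. In the step, we treat the degrees $d=1,\dots,d_0$ in turn. If $K$ is a current kernel of degree $d$, we apply Lemma 2 to the generator with kernel $\Theta K/\Omega$, where
$$\Theta=\big[1-\chi(\Omega/\lambda_{i+1})\big]\prod_a\chi_{\lambda_{i-1}}(\kappa_a).$$
Pair terms are handled by a separate conjugation with $\Theta=1$. Their legs are $\lesssim\lambda_i$ by property 2. Each conjugation replaces $K$ by $(1-\Theta)K$ and otherwise changes only higher degrees.

The division by $\Omega$ costs $1/\lambda_{i+1}$. By the contraction rule, a commutator with $k$ contractions therefore costs at most
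$$\delta^{-2}\lambda_{i-1}^{2k-2}.\tag{10}$$
For pair generators the factor $\omega(q_a)$ in (9) cancels $1/\Omega$, so (10) holds for them too. Hence property 1 is preserved at resolution $\lambda_{i+1}$. Property 2 is preserved throughout the step.

By (8), a term of degree $d$ has
$$|K|\lesssim\eta^d\delta^{-3(n-1)}\le\zeta^d.\tag{11}$$
The generators satisfy the hypothesis of Lemma 2 by the same estimate. Terms of degree above $d_0$ and the Taylor remainders are negligible.

At the end of the step no pair terms remain. Every other term carries the factor
$$1-\Theta=\chi(\Omega/\lambda_{i+1})\prod_a\chi_{\lambda_{i-1}}(\kappa_a)+\Big[1-\prod_a\chi_{\lambda_{i-1}}(\kappa_a)\Big].$$
The first part defines $W_{i+1}$, which again has properties 1 and 2.

The second part, $D_i$, has a leg with $|\omega|\ge\lambda_{i-1}$, while $|\Omega|\lesssim\lambda_i$. It is therefore dark at a level $\gtrsim\lambda_{i-1}$. We set it aside. All later unitaries act on modes with $\omega\le4\lambda_i$, so they commute with its two dark legs.

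**Renormalized dispersion.** We need to know that the phonon frequency stays linear up to a cubic correction. A two-leg term created in step $i$ arises in one of two ways.

- It comes from $k\ge2$ contractions, and then gains $\lambda_{i-1}^2$ by (10).
- It comes from one contraction of a two-leg term with a pair generator, and then inherits that gain from the generator.

So step $i$ changes the diagonal kernel $K(\kappa,-\kappa)$ by a function $e_i(\kappa)$ that is $O(\eta^2\lambda_{i-1}^2)$ at resolution $\lambda_{i+1}$. We include the quadratic term of $W_0$ in step $0$.

The function $e_i$ is even, because kernels are symmetric. Every operation also respects the reflection $\phi_\kappa\to-\phi_{2\pi-\kappa}$, so $e_i(\kappa)=e_i(2\pi-\kappa)$. Since $|e_i''|\lesssim\eta^2\delta^{-4}$,
$$|e_i(\kappa)-e_i(0)|\lesssim\eta^2\delta^{-4}\omega(\kappa)^2 .\tag{12}$$
We define the sound velocity by $v=1+2\sum_ie_i(0)=1+O(\eta^2)$.

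### 3.4. Elimination of processes that change $L$

Put $\Lambda=2\lambda_{J-1}\le2T\delta^{-3}$. Write $H_0+W_{J+1}=vL+D'+W$, where
$$D'=\sum_{0<\kappa<2\pi}\big(1-\chi_{\lambda_{J-1}}^2\big)(\omega-v\ell)\,n_\kappa .$$
The legs of $W$ are at most $\Lambda$, and its quadratic part is
$$\sum_{0<\kappa<2\pi}\chi_{\lambda_{J-1}}^2\Big[v(\omega-\ell)+2\omega\sum_i\big(e_i-e_i(0)\big)\Big]n_\kappa .$$

In this subsection we measure each term by $|K|\Lambda^n$, which bounds its size. Equations (8), (11) and (12), with the derivative bounds on $e_i$, give the following.

| Part of $W$ | Bound on $\lvert K\rvert\Lambda^n$ |
|---|---|
| Dispersion $v(\omega-\ell)$ | $\delta^{-12}T^4$ |
| Cubic term of degree one | $\delta^{-13}\lvert A\rvert T^3$ |
| Other cubic terms | $\eta^2\delta^{-13}\lvert A\rvert T^3$ |
| Terms with $e_i-e_i(0)$ | $\eta^2\delta^{-18}T^4$ |
| Four or more legs | $\zeta^2\delta^{-12}T^4$ |

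The first two rows are $\lesssim\delta^{-13}w$. The others are $\lesssim N^{-\gamma/2}w$.

We make one more step, numbered $J+1$, with $vL$ in place of $H_0$ and with all terms of $W$ assigned degree one. On the momentum lattice, $\Omega_L=\sum_a\ell(\kappa_a)$ is a multiple of $2\pi/N$. Hence
$$\mathbf 1_{\Omega_L=0}=\frac1N\int_0^Ne^{-it\Omega_L}dt,\qquad\frac{\mathbf 1_{\Omega_L\ne0}}{\Omega_L}=\frac1{iN}\int_0^N\Big(t-\frac N2\Big)e^{-it\Omega_L}dt .$$
The function $\ell$ is linear on each component of the support of $\chi_{\lambda_J}$. So $\chi_{\lambda_J}e^{-it\ell}$ has norm $|\cdot|$ bounded uniformly in $t$. After multiplication by $\prod_a\chi_{\lambda_J}(\kappa_a)$, the two multipliers above thus have norms $\lesssim1$ and $\lesssim N$.

For each degree in turn, use the generator with kernel
$$K\,\frac{\mathbf 1_{\Omega_L\ne0}}{v\,\Omega_L}\prod_a\chi_{\lambda_J}(\kappa_a).$$
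By the contraction rule, each additional degree multiplies $|K|\Lambda^n$ by at most
$$C\,N\delta^{-13}w/\Lambda\lesssim N^{-\gamma}\delta^{-13}\le\zeta .$$
Lemma 2 applies, and degrees above $d_0$ are negligible.

What remains splits into two parts. The part with the factor $\mathbf 1_{\Omega_L=0}\prod_a\chi_{\lambda_J}$ is a polynomial $\mathcal K$ that commutes with $L$. The part with the factor $1-\prod_a\chi_{\lambda_J}$ still has $|\Omega|\lesssim\lambda_{J+1}$. It is a sum $D_{J+1}$ of terms dark at a level $\gtrsim\lambda_J\ge T/\delta$.

Let $U$ be the product of all the unitaries. Their number is bounded, so $U$ and $U^\dagger$ preserve tameness. We have proved
$$U^\dagger HU=c+vL+\mathcal K+D+\text{negligible},\qquad[\mathcal K,L]=0,\qquad s(\mathcal K)\lesssim\delta^{-13}w.\tag{13}$$
Here $c$ is a constant. The operator $D$ is $D'$ plus the $D_i$, each conjugated by the unitaries of later steps.

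We next identify $\mathcal K$. Up to size $N^{-\gamma/2}w$, it consists of the dispersion and the part of the original cubic term with $\Omega_L=0$. On that part $|\Omega|\lesssim\lambda_J^3$, so the cutoffs in $\Omega$ equal one.

Momentum conservation and $\Omega_L=0$ force the right-moving and left-moving momenta to sum to zero separately. Three nonvanishing legs must therefore move in the same direction, as in (3). Using $\ell-\omega=\omega^3/24+O(\omega^5)$, we obtain
$$\mathcal K+bL=G+Y_1+Y_2,\qquad s(Y_1)\lesssim N^{-\gamma/2}w.\tag{14}$$
The operator $Y_2$ accounts for the different cutoffs. Each of its monomials annihilates a phonon with $\omega\ge\Lambda_0/3$. Such phonons have occupation at most $e^{-\frac14\ln^2N}$ in $\sigma$, so $\|Y_2\sigma^{1/2}\|$ is smaller than any power of $1/N$.

### 3.5. The Gibbs state

Let $L_>$ be the part of $L$ carried by modes with $\omega\ge\mu_*$. Here $\mu_*\gtrsim T/\delta$ is a quarter of the lowest dark level.

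**Lemma 3.** *We have $\|D\sigma^{1/2}\|\lesssim N^{-R-10}$. For every tame state and large $N$,*
$$\langle D\rangle\ge-\tfrac25v\langle L_>\rangle-CN^{-R-10}.$$

*Proof.* Take a term of $D_i$, dark at level $\mu$. A smooth partition of unity selects a creating and an annihilating leg above $\mu/2$. Its factors are smoothed step functions, whose norms $|\cdot|$ are $\lesssim\ln N$ by dyadic decomposition. Fourier expansion then writes the term as
$$\sum_{j,\alpha}c_\alpha\,a^\dagger(j+y_\alpha)\,P_{j,\alpha}\,a(j+y_\alpha').$$
Here $a(x)$ is $\phi(x)$ smoothly restricted to $\omega\ge\mu/4$, and each $P$ is a product of unit fields.

The coefficients obey $\sum|c_\alpha|\lesssim\zeta\ln^CN$. For $i\le J$ this follows from (11). For $i=J+1$ it follows from $|K|\Lambda^{n-2}\lesssim\delta^{-13}w/T^2\le\zeta$. Later unitaries commute with $a$ and preserve tameness, so they do not affect the following estimates.

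For a tame vector $\psi$, Hölder's inequality gives
$$\|Pa\psi\|^2\le\|a\psi\|^{2-2/m}\big\langle a\psi,(P^\dagger P)^ma\psi\big\rangle^{1/m}.$$
The last expectation is at most $C_mN^C$, with $C$ independent of $m$. Taking $m$ large gives $\|Pa\psi\|\lesssim N^{\gamma/10}\|a\psi\|+N^{-R-12}$.

Since $\sum_xa^\dagger(x)a(x)\le L_>$, the $D_i$ contribute at most $o(1)\langle L_>\rangle+CN^{-R-10}$ to $|\langle D\rangle|$. Also $D'\ge-(1-2/\pi+o(1))\,vL_>$, and $1-2/\pi<2/5$. This proves the inequality.

Finally, $\|a\sigma^{1/2}\|$ and $\|D'\sigma^{1/2}\|$ are smaller than any power of $1/N$, because $\mu_*/T\gtrsim1/\delta$. Applying the same Hölder inequality with $a^\dagger P$ in place of $P$ proves the first claim. ∎

Put $\rho'=U^\dagger\rho U$, which is tame by Lemmas 1 and 2. Let $\mathcal S$ be the relative entropy of $\rho'$ with respect to $\sigma$. Adding the nonnegative entropy in the opposite order gives
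$$\mathcal S\le T^{-1}\operatorname{tr}\big[(\sigma-\rho')(U^\dagger HU-c-vL)\big].$$
In both states $|\langle\mathcal K\rangle|\lesssim N\delta^{-13}w=o(T)$. By (13) and Lemma 3,
$$\mathcal S\le o(1)+\frac{2v}{5T}\langle L_>\rangle_{\rho'}.$$

The variational inequality for relative entropy gives
$$\frac{v}{2T}\langle L_>\rangle_{\rho'}\le\mathcal S+\ln\big\langle e^{vL_>/2T}\big\rangle_\sigma=\mathcal S+o(1).$$
Hence $\mathcal S\le o(1)+\frac45\mathcal S$. As $\mathcal S$ is finite, it tends to zero. The Pinsker and Powers–Størmer inequalities yield
$$\|U^\dagger\rho^{1/2}U-\sigma^{1/2}\|\to0.\tag{15}$$

The same estimates show that every tame state has energy at least $c-o(T)$. This applies to the ground state by Lemma 1. The dressed vacuum has energy $c+o(T)$. Thus $E_0=c+o(T)$.

### 3.6. Conservation and statistics of $\Phi$

Put $Z=c+vL+\mathcal K$. It is a Hermitian matrix on each multiplet and commutes with $\sigma$. By (13), Lemma 3 and Duhamel's formula,
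$$\big\|\big(U^\dagger e^{itH}U-e^{itZ}\big)\sigma^{1/2}\big\|\lesssim|t|N^{-R-10}.\tag{16}$$

By (8), $s(G)\lesssim w\ln^8N$. By Lemma 2, $U^\dagger GU=G+Y+\text{negligible}$, with $s(Y)\lesssim\zeta s(G)$. Equation (7) with $m=2$ shows that $Y$ and $Y_1$ have variance $o(\Sigma^2)$ in $\sigma$.

Choose $g=\langle U^\dagger GU\rangle_\sigma$, and define
$$\Phi'=\big(\mathcal K+bL-\langle\mathcal K+bL\rangle_\sigma\big)/\Sigma .$$
By (14), $\|(U^\dagger\Phi U-\Phi')\sigma^{1/2}\|\to0$. Since $\Phi'$ commutes with $\sigma$, Duhamel's formula gives
$$\big\|\big(U^\dagger e^{i\theta\Phi}U-e^{i\theta\Phi'}\big)\sigma^{1/2}\big\|\to0.\tag{17}$$

*Part (b).* By (15) we may replace $U^\dagger\rho^{1/2}U$ by $\sigma^{1/2}$. The operators $Z$, $\Phi'$ and $\sigma$ commute. Apply (16), (17) and (16) in turn, each time moving the resulting unitary to the right of $\sigma^{1/2}$. For $|t|\le N^R$ this gives
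$$U^\dagger e^{itH}e^{i\theta\Phi}e^{-itH}U\sigma^{1/2}=\sigma^{1/2}e^{itZ}e^{i\theta\Phi'}e^{-itZ}+o(1)=\sigma^{1/2}e^{i\theta\Phi'}+o(1).$$
The right side does not depend on $t$.

*Part (a).* Take $h=\langle Z\rangle_\sigma$, so that $h-E_0=(1+o(1))E$. The unitary $U$ commutes with $Q$, and $\Sigma=o(\Sigma_H)$. By (14)–(17), it suffices to find the joint law of the commuting operators $G$, $L$ and $Q$ in $\sigma$.

In $\sigma$ we may replace $Q$ by the sum of the signed phonon wave numbers, since that sum has variance $O(NT^3)\to0$. We may also cut off $L$ and $Q$ with $\chi_{\Lambda_0}$. The three normalized operators then have size $\lesssim\sqrt{T/N}\,\ln^8N$. By (7), their cumulants of order $m\ge3$ are $\lesssim(NT)^{1-m/2}\ln^{8m}N\to0$.

The covariances are Riemann sums with mesh $2\pi/(NT)\to0$. The integrals $\int_0^\infty x^me^x(e^x-1)^{-2}dx$ equal $\pi^2/3$, $4\pi^4/15$ and $16\pi^6/21$ for $m=2,4,6$. They show that:

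- $L$ and $Q$ have asymptotic variance $\Sigma_H^2$;
- $G$ is asymptotically uncorrelated with $L$;
- the quadratic part of $G$ has asymptotic variance $\pi^5NT^7/1050$.

The cubic part is uncorrelated with all quadratic operators. Its variance is asymptotically
$$\frac{A^2NT^5}{96\pi^2}\iint_{x_1+x_2+x_3=0}\prod_{a=1}^3\frac{x_a}{2\sinh(x_a/2)}\,dx_1dx_2=\frac{\pi^2A^2NT^5}{180}.$$
Here we used that $x/(2\sinh(x/2))$ has Fourier transform $\pi^2/\cosh^2\pi y$, so the integral equals $8\pi^4/15$. Covariances with $Q$ vanish by reflection symmetry. The method of moments proves (a).

*Part (c).* Choose $t=t_1+\theta b/(v\Sigma)$, where $t_1\in(N/v)\mathbb Z$ is such that $|t-\theta/\Sigma|\le N$. Then $|t|\le N^4$ and $e^{it_1vL}=1$. Up to a constant phase,
$$e^{itZ}=e^{i\theta\Phi'}e^{i(t-\theta/\Sigma)(\mathcal K-\langle\mathcal K\rangle_\sigma)}.$$
The standard deviation of $\mathcal K$ in $\sigma$ is $\lesssim\Sigma$. If $N\Sigma\to0$, the last factor therefore acts on $\sigma^{1/2}$ as $1+o(1)$. By (15)–(17), for some real $\vartheta$,
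$$\big\|e^{i\theta\Phi}-e^{i\vartheta}e^{itH}\big\|_T\to0.\tag{18}$$
The second operator is exactly conserved, and $\|\cdot\|_T$ is invariant under the evolution. This proves (c).

*Part (d).* Up to a phase, $e^{iZN/v}=e^{i\mathcal KN/v}$. By (14) and the proof of (a), $\mathcal K$ is asymptotically Gaussian with variance $\Sigma^2+b^2\Sigma_H^2$. Equations (15) and (16) finish the proof. ∎

## 4. Discussion

The table compares Eq. (5) with the quantum regime of Eq. (1). Energies are in units of the vibrational quantum.

| Model | Estimate of [3] | Proved bound, polynomial times | Proved bound, all times |
|---|---|---|---|
| $\beta$ chain | $B^{-1/2}$ | $N^{1/3}$ | $N^{1/7}$ |
| $\alpha+\beta$ chain | $B_*^{-1/2}$ | $\min(N^{1/3},\lvert A\rvert^{-1})$ | $\min(N^{1/7},N^{-1/5}\lvert A\rvert^{-4/5})$ |

For the $\beta$ chain, our bounds exceed the estimate when $N\gg B^{-3/2}$ and $N\gg B^{-7/2}$, respectively. For example, take $B=N^{-1/5}$. Equation (1) predicts thermalization above $E\sim N^{1/10}$. In fact $\Phi$ never relaxes for $E\ll N^{1/7}$. It is also frozen for all polynomial times up to and beyond $E\sim1/B$, the largest energy considered in [3].

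For $A^2\asymp B$ and $N\gg B^{-3/2}$, the polynomial-time bound has the order $B^{-1/2}$ of the plateau in Eq. (1). In that case the theorem proves the plateau as a lower bound, with its height set by $|A|$ alone.

The two exponents have a spectral meaning. After dressing, multiplets are spaced by $2\pi v/N$, and their thermal width is of order $\Sigma$.

When $N\Sigma\ll1$, the thermally relevant levels form separate bunches, and the position of a level within its bunch determines $\Phi$. By (18), most eigenstates in the Gibbs ensemble then have $|\langle e^{i\theta\Phi}\rangle|\to1$, whereas the thermal value is $e^{-\theta^2/2}$. Part (d) gives the crossover in which the bunches merge. For $A=0$ the crossover function is $\exp(-\pi^5N^3T^7/1512)$, so the exponent $1/7$ is exact for this spectral property. Related revivals in perturbed conformal field theories are discussed in [12].

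For $N^{1/7}\ll E\ll N^{1/3}$ in the $\beta$ chain, many multiplets overlap in energy. Even so, they do not mix on any polynomial time scale.

The theorem has limits. It bounds the threshold from below only: Section 2.1 suggests that $1/3$ is optimal, but we have not proved relaxation above it. Level repulsion inside one multiplet is not excluded, so the gap statistics computed in [3] may become chaotic before the chain can thermalize. Open chains, and $B$ independent of $N$, are not covered.

## 5. Materials and Methods

It remains to prove Lemma 1. We use the Feynman–Kac measure on periodic paths $u(\tau)$ at a temperature $T'\le T$. Since $V(r)-r^2/8$ is convex, this measure is a harmonic path measure multiplied by a log-concave function.

Two inequalities of Brascamp and Lieb [13, Theorems 5.1 and 4.1] apply, first to discretized paths and then in the limit.

- Central absolute moments of linear functionals, of order at least one, do not exceed those in the harmonic measure.
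- $\operatorname{Var}Y\le4\,\mathbb E|\nabla Y|^2$, where $|\nabla Y|^2=\int\sum_j|\partial Y/\partial r_j(\tau)|^2d\tau$. Applied to powers, this gives $\|Y-\mathbb EY\|_{L^m}\le C_m\big\||\nabla Y|\big\|_{L^m}$.

We may assume $\lambda\le2$. At half-integer $x$, the field $\phi_\lambda(x)$ is a linear function of the stretches. It has mean zero and harmonic variance $\lesssim\lambda(\lambda+T)$. Its $L^m$ norms are therefore $\lesssim\lambda$. In particular, all moments of $r_j$ are bounded.

At integer $x$ we have $\phi_\lambda(x)=f\cdot p$, where $\sum_jf_j=0$. With $f'_j=f_{j+1}-f_j$,
$$\sum_jf_j^2\lesssim\lambda,\qquad\sum_jf_j'^2\lesssim\lambda^3,\qquad\max_j|f'_j|\lesssim\lambda^2 .$$
The expectation of $e^{isf\cdot p}$ is an integral over paths with a jump $sf$. Remove the jump by the shift $u\to u+s\,z(\tau)f$, where $z(\tau)=\max(1-\lambda\tau,0)$. The shift fits in the period because $\lambda\ge T'$. Up to the sign of $s$, the result is $\mathbb E\,e^{-\Delta(s)}$, with
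$$\Delta(s)=-s\lambda f\cdot\big(u(1/\lambda)-u(0)\big)+\frac{s^2\lambda}{2}\sum_jf_j^2+\int\sum_j\big[V(r_j+szf_j')-V(r_j)\big]d\tau .$$

This is a quartic polynomial in $s$. We claim that its coefficient of $s^k$ has all $L^m$ norms $\lesssim\lambda^k$.

The first term is a linear functional with mean zero and harmonic variance at most $\lambda\sum f_j^2\lesssim\lambda^2$. The other linear coefficient is $\int z\sum_jf'_jV'(r_j)\,d\tau$. Its mean vanishes by translation invariance. Its squared gradient is $\int z^2\sum_jf_j'^2V''(r_j)^2d\tau$, which is $\lesssim\lambda^2$ in every $L^m$. The coefficients with $k=2,3,4$ are directly $\lesssim\lambda^2,\lambda^4,\lambda^6$. This proves the claim. Differentiating $2m$ times at $s=0$ gives $\langle(f\cdot p)^{2m}\rangle\lesssim\lambda^{2m}$.

A unit field is the sum of a stretch part $X$ and a momentum part $P$, whose commutator is bounded. Each part has bounded moments by Minkowski's inequality. Up to terms of lower degree,
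$$\|X^aP^b\psi\|^2\le\|X^{a+1}P^{b-1}\psi\|\,\|X^{a-1}P^{b+1}\psi\| .$$
Induction on $a+b$ then bounds the mixed moments. All bounds are uniform in $T'$, so they hold for the ground state too. ∎

## 6. Conclusion

The discrete phonon spectrum of a finite quantum FPU chain produces a conservation law that holds to all orders of perturbation theory. In the periodic $\beta$ chain it prevents thermalization for all polynomial times below $E\sim N^{1/3}$, and for all times below $E\sim N^{1/7}$. The thermalization threshold of that chain therefore does not saturate in the quantum regime. Cubic anharmonicity limits the polynomial-time bound to $1/|A|$. Proving relaxation above these energies remains open.
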